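\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ol}{\mathcal O}
\newcommand{\wea}{^{\mathsf w}}
\renewcommand{\epsilon}{\varepsilon}

\title{Coloring Delaunay Triangulations and Ball Hypergraphs in $\RR^3$\\ with Subpolynomially Many Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

By the Four Color Theorem, points in the plane can be 4-colored so that no disk with at least two of them is monochromatic. For balls in $\RR^3$ the same requirement can force $n$ colors on $n$ points. We show that the picture changes if only balls with at least three points are considered. For $n$ points with polynomially bounded integer coordinates, $n^{o(1)}$ colors then suffice, where the previous bound was $\Ol(n^{1/2})$. In particular, the triangles and the tetrahedra of the Delaunay triangulation of such a set have weak chromatic number $n^{o(1)}$, even when there are $\Theta(n^2)$ of them, and the set has a 2-conflict-free coloring with $n^{o(1)}$ colors. More generally, polynomial spread and coordinates with $n^{o(1)}$ bits are enough.

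\section{Introduction}

Applied to a Delaunay triangulation, the Four Color Theorem yields a 4-coloring of any finite planar point set in which no disk with two or more points is monochromatic. In $\RR^3$ the Delaunay graph can be complete, so a three-dimensional version has to concern triangles or tetrahedra instead of edges.

Heise, Panagiotou, Pikhurko, and Taraz~\cite{HPPT} proved that the largest weak chromatic number of a system of triangles on $n$ vertices, linearly embedded in $\RR^3$, lies between $\Omega(\log n/\log\log n)$ and $\Ol(n^{1/2})$. They asked whether this gap can be narrowed. Lee and Nevo~\cite{LN} and Dobbins and Lee~\cite{DL} have since established unboundedness in many further cases. On the upper side, Briggs, Dobbins, and Lee~\cite{BDL} obtained $\Ol(n^{1/3})$ for the facets of simplicial 3-spheres.

The problem for balls has its own history. Har-Peled and Smorodinsky~\cite{HS} showed that $n$ points in $\RR^3$ have a $k$-conflict-free coloring with $\Ol(n^{1/k})$ colors. So $\Ol(n^{1/2})$ colors suffice to avoid monochromatic balls with three or more points. Dam\'asdi and P\'alv\"olgyi~\cite{DP} ask how many colors are needed for balls with at least a given number of points. For axis-parallel rectangles with at least three points, $\Ol(\log n)$ colors suffice by a theorem of Ackerman and Pinchasi~\cite{AP}.

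The upper bounds in $\RR^3$ all come from counting hyperedges, and topology alone cannot improve the exponent $1/2$. Indeed, every Steiner triple system embeds piecewise linearly into $\RR^3$ by~\cite[Section~3]{LN}, and some of these systems need $\Omega(\sqrt{n/\log n})$ colors~\cite{PR}. In this paper we use the geometry of balls to bring the exponent down to zero, under a restriction on the coordinates.

We first fix the notation. The \emph{weak chromatic number} $\chi\wea(H)$ of a hypergraph $H$ is the least number of colors in a vertex coloring without a monochromatic edge. A coloring of a finite set $P\subseteq\RR^3$ is \emph{$k$-conflict-free} if in every ball that meets $P$ some color occurs at least once and at most $k$ times. The \emph{spread} $\Phi$ of $P$ is the ratio of its largest to its smallest distance. If $P\subseteq\ZZ^3$, its \emph{bit length} is the least integer $\beta\geq1$ such that all coordinates have absolute value at most $2^\beta$.

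\begin{defi}[Ball hypergraph]
A three-element set $\tau\subseteq P$ is a \emph{ball triple} if it is the intersection of $P$ with a closed ball. The 3-uniform hypergraph of all ball triples is denoted by $H(P)$.
\end{defi}

Every ball with at least three points contains a ball triple: perturb the center so that all distances to it are distinct, and then shrink the radius. Thus the weak colorings of $H(P)$ are exactly the colorings in which no ball with at least three points is monochromatic.

Our main result, Theorem~\ref{thm:main}, is that for every $\epsilon>0$ there is a constant $C$ with
\[\chi\wea(H(P))\leq C\,\Phi^{\epsilon}\beta^{C}\qquad\text{for all finite }P\subseteq\ZZ^3.\]
Table~\ref{tab} summarizes its consequences. The earlier bounds in the table hold for arbitrary real coordinates, while ours do not cover that case.

\begin{table}[htbp]
\centering
\begin{tabular}{lll}
\toprule
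Coloring & Previous bound & New bound\\
\midrule
Weak, balls with at least three points & $\Ol(n^{1/2})$ \cite{HS} & $n^{o(1)}$ $\langle\ref{thm:main}\rangle$\\
Weak, Delaunay triangles & $\Ol(n^{1/2})$ \cite{HPPT} & $n^{o(1)}$ $\langle\ref{cor:del}\rangle$\\
Weak, Delaunay tetrahedra & $\Ol(n^{1/3})$ \cite{BDL} & $n^{o(1)}$ $\langle\ref{cor:del}\rangle$\\
$k$-conflict-free, fixed $k\geq2$ & $\Ol(n^{1/k})$ \cite{HS} & $n^{o(1)}$ $\langle\ref{cor:cf}\rangle$\\
\bottomrule
\end{tabular}
\caption{Upper bounds for $n$ points of $\ZZ^3$ with spread $n^{\Ol(1)}$ and bit length $n^{o(1)}$. Angle brackets refer to statements in Section~\ref{sec:weak}.}
\label{tab}
\end{table}

The restriction on the coordinates does not make the hypergraphs sparse. The points $(i,i^2,i^3)$, $1\leq i\leq n$, satisfy it, and their Delaunay triangulation has $\Theta(n^2)$ triangles and a complete graph (see e.\,g.~\cite{Er}). The same example shows that three points cannot be replaced by two.

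The paper is arranged as follows. In Section~\ref{sec:struct} we sort the ball triples into linearly ordered families and study how two vertices of a triple can vary along such an order. In Section~\ref{sec:weak} we deduce that every ball triple has a vertex that predicts the position of another one, from a list that is short compared with the precision of the prediction. A random choice of grid cubes turns these lists into a coloring.

\section{Ball triples}
\label{sec:struct}

Let $P\subseteq\ZZ^3$ have $n$ points, spread at most $N$, and bit length $\beta$, where $N$ is large. By volume, $n=\Ol(N^3)\leq N^4$. Implied constants may depend on the exponents $\eta$ and $\epsilon$ introduced below, but never on $P$ or $N$.

We begin by grouping the ball triples according to location, size, and shape. This uses the usual lifting map, and it resembles the well-separated pairs of Callahan and Kosaraju~\cite{CK}, which Erickson~\cite{Er} applied to Delaunay triangulations of bounded spread.

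Label each ball triple as $\tau=\{a_\tau,b_\tau,c_\tau\}$ so that $a_\tau b_\tau$ is a shortest side. Let $r$ be the power of two with $r\leq|a_\tau-b_\tau|<2r$, and let $o\in r\ZZ^3$ satisfy $a_\tau\in o+[0,r)^3$. Pass to the \emph{local coordinates} $v\mapsto(v-o)/r$, and in these coordinates put
\[\hat v=\frac{(1,v,|v|^2)}{1+|v|^2}\in\RR^5,\qquad \hat\infty=(0,0,0,0,1).\]
These vectors lie on an ellipsoid in an affine hyperplane that misses the origin, so any three of them are linearly independent. The triples $(a,b,c)$ with $a\in[0,1]^3$, $1\leq|a-b|\leq2$, and $|c-a|,|c-b|\geq1$ form a compact set if $c=\infty$ is allowed. Hence there is an absolute finite list of rational bases $(\lambda_1,\lambda_2,\lambda_3,p,q)$ of the linear forms on $\RR^5$ with the following property. For each such triple, one of the bases makes the matrix with columns $\lambda(\hat a),\lambda(\hat b),\lambda(\hat c)$, where $\lambda=(\lambda_1,\lambda_2,\lambda_3)$, differ by at most $1/200$ in each entry from
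\[M=\begin{pmatrix}3&-1&-1\\-1&3&-1\\-1&-1&3\end{pmatrix},\qquad\text{where}\quad M^{-1}=\frac14\begin{pmatrix}2&1&1\\1&2&1\\1&1&2\end{pmatrix}.\]
For each $r$, $o$, and basis, perturb $\lambda_2$ so that $\lambda_2/\lambda_1$ is injective on the points of $P$ where it is defined, keeping the error below $1/100$. Only $n^2$ hyperplanes must be avoided, so coefficients with $\Ol(\log n)=\Ol(\beta)$ bits suffice. The inverse of the matrix of each triple still has positive and bounded entries.

Next we represent the balls by linear forms. A \emph{witness} for $\tau$ is a form that is positive at $\hat v$ for all $v\in P\setminus\tau$, zero at two vertices of $\tau$, and nonpositive at the third, which we call the \emph{sunk} vertex. To find one, start with the function $|v-z|^2-R^2$ of a ball that cuts out $\tau$. Add a nonnegative constant until it vanishes at a first vertex $u$ of $\tau$, and then a nonnegative multiple of $|v-u|^2$ until it vanishes at a second one.

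A nonzero form that vanishes on all of $\tau$ is not a combination of the $\lambda_i$. By adding a small multiple of such a form if necessary, we obtain a witness that involves $p$ or $q$. After possibly exchanging $p$ and $q$, changing the sign of $q$, and scaling, it becomes
\[w_\tau=q+t_\tau\,p+\sum_{i=1}^3f_i(\tau)\lambda_i,\qquad |t_\tau|\leq1.\]
Before scaling, all requirements can be written as a feasible system of non-strict linear inequalities in five unknowns, with $\Ol(\beta)$-bit coefficients. By Cramer's rule we may therefore take $t_\tau$ and the $f_i(\tau)$ to be rational with $\Ol(\beta)$ bits. We also let
\[\dot w_\tau=p+\sum_{i=1}^3g_i(\tau)\lambda_i\]
be the unique form of this shape that vanishes on $\tau$. The $g_i(\tau)$ are $\Ol(1)$ and have $\Ol(\beta)$ bits.

\begin{defi}[Stacks]
A \emph{stack} is a class of ball triples that have the same $r$, the same $o$, the same basis, and the same position ($a$, $b$, or $c$) of the sunk vertex. We order a stack by $t_\tau$, breaking ties arbitrarily. A \emph{run} is a maximal set of consecutive triples with the same sunk vertex.
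\end{defi}

A point of $P$ occurs as $a_\tau$ or $b_\tau$ in $\Ol(1)$ stacks for each $r$, and so in $\Ol(\log N)$ stacks altogether.

For the rest of this section fix a stack $T$ and work in its local coordinates. The three positions are occupied by disjoint sets of points. Let $A=\{a_\tau:\tau\in T\}$ and $B=\{b_\tau:\tau\in T\}$. For a form $h$ and $v\in A\cup B$ we write $h(v)=h(\hat v)/(\lambda_1+\lambda_2)(\hat v)$, where the denominator is close to $2$. Put $x(v)=\lambda_2(v)=1-\lambda_1(v)$. Then $x$ is injective and Lipschitz, with $x(A)\subseteq(-1,0)$ and $x(B)\subseteq(1,2)$. We order $A\cup B$ by $x$. Exchanging $\lambda_1$ and $\lambda_2$ exchanges $A$ and $B$, so everything proved for $A$ also holds for $B$.

For $\sigma,\tau\in T$ let $D_i(\sigma,\tau)=f_i(\sigma)-f_i(\tau)-(t_\sigma-t_\tau)g_i(\tau)$, and write $D=\sum_iD_i$ and $g=\sum_ig_i$. Direct calculation gives
\begin{align}
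w_\sigma&=w_\tau+(t_\sigma-t_\tau)\dot w_\tau+\textstyle\sum_iD_i(\sigma,\tau)\lambda_i,\label{eq:taylor}\\
D_i(\sigma,\tau)+D_i(\tau,\sigma)&=(t_\tau-t_\sigma)(g_i(\tau)-g_i(\sigma)),\label{eq:two}\\
D_i(\sigma,\tau)&=D_i(\sigma,\pi)+D_i(\pi,\tau)+(t_\pi-t_\sigma)(g_i(\tau)-g_i(\pi)).\label{eq:three}
\end{align}

\begin{lem}\label{lem:convex}
If $\sigma$ lies in an earlier run than $\tau$, then $t_\sigma<t_\tau$, $g_i(\sigma)<g_i(\tau)$, and $D_i(\sigma,\tau),D_i(\tau,\sigma)>0$ for all $i$. If $T$ has at least two runs, then all $f_i(\tau)$ are $\Ol(1)$.
\end{lem}

\begin{proof}
Let $\sigma,\tau$ be any two triples with different sunk vertices. There is a bounded combination $z$ of $\hat a_\tau,\hat b_\tau,\hat c_\tau$, with positive coefficients, for which $\lambda(z)$ is the $i$-th unit vector. The form $w_\sigma$ is nonnegative on $\tau$ and positive at its sunk vertex. So $w_\sigma(z)>0\geq w_\tau(z)$, and $\dot w_\tau(z)=0$. By~\eqref{eq:taylor}, $D_i(\sigma,\tau)>0$. The same two inequalities bound $f_i(\sigma)$ from below and $f_i(\tau)$ from above, which gives the last claim.

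By symmetry $D_i(\tau,\sigma)>0$, so~\eqref{eq:two} proves the first claim for consecutive runs. For other runs it follows by induction, using~\eqref{eq:three} with $\pi$ in an intermediate run.
\end{proof}

\begin{cor}\label{cor:alt}
Let $u<v<u'$ be points of $A\cup B$, write $x(v)=\mu x(u)+(1-\mu)x(u')$, and define their \emph{defect} by
\[d(\tau)=\mu w_\tau(u)+(1-\mu)w_\tau(u')-w_\tau(v).\]
There are no four triples from different runs at which, in order, $d$ is alternately positive and nonpositive (starting with either).
\end{cor}

\begin{proof}
The terms with $f_1$ and $f_2$ cancel, so $d(\tau)$ is an affine function of $t_\tau$ and $f_3(\tau)$. By Lemma~\ref{lem:convex}, the four points $(t_\tau,f_3(\tau))$ lie on the graph of a convex function. Hence on the four triples $d$ is a convex or a concave function of $t_\tau$.
\end{proof}

The next lemma is a quantitative form of the fact that a line meets a sphere at most twice.

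\begin{lem}\label{lem:curv}
Consider forms $w=q+\Ol(1)p+\sum_i\Ol(1)\lambda_i$, $w'=p+\sum_i\Ol(1)\lambda_i$, and $w''=\sum_ih_i\lambda_i$ with $\sum_i|h_i|\geq1$. If all three are $\Ol(\zeta)$ at each of $v_1,v_2,v_3\in A$, then two of these points have distance $\Ol(\sqrt\zeta)$.
\end{lem}

\begin{proof}
We may assume that $\zeta$ is small and that $\sum_i|h_i|=1$. By their triangular shape, the three forms define a map $\RR^5\to\RR^3$ with a bounded right inverse. So the vectors $(1,v_j,|v_j|^2)$ lie within $\Ol(\zeta)$ of its two-dimensional kernel, and $\sum_je_j(1,v_j,|v_j|^2)=\Ol(\zeta)$ for some $e_j$ with $\max_j|e_j|=1$. After relabeling and changing all signs, $e_1,e_2\geq0$. The first coordinate shows that $e_1+e_2\geq1/2$. Applying the linear form that represents $|v-v_3|^2$ gives $e_1|v_1-v_3|^2+e_2|v_2-v_3|^2=\Ol(\zeta)$.
\end{proof}

We will also count words by a simple encoding.

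\begin{lem}\label{lem:words}
Let $X$ be a set of words of a common length at most $L$ over $m$ letters. Suppose that after each prefix at most six letters are marked, and that every word of $X$ uses an unmarked letter in at most $h$ positions. Then $|X|\leq12^Lm^h$.
\end{lem}

\begin{proof}
There are at most $2^L$ choices for the unmarked positions, $m^h$ choices for their letters, and $6^L$ choices for the other letters.
\end{proof}

To state the main result of this section we need some terminology. A \emph{cut} is a gap between two consecutive runs of $T$, or one of the two ends of $T$. An \emph{interval} of a set $E\subseteq T$ consists of the triples of $E$ between two cuts, and a \emph{division} of $E$ is a partition into intervals. The points $a_\tau$ and $b_\tau$ are \emph{partners} in $\tau$. A vertex \emph{straddles} a cut in $E$ if, on each side of the cut, it has at least two different partners in triples of $E$.

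We call $E$ \emph{$s$-sparse} if every $v\in A\cup B$ can be given a list of at most $s$ other points so that each triple of $E$ contains some $v$ together with a point of its list. Sparsity adds up under unions. A subset of one run is 1-sparse, since all its triples contain the same sunk vertex.

\begin{defi}[Tame sets]
A set $F\subseteq T$ is \emph{$\eta$-tame for $A$} if it has the following two properties.
\begin{itemize}
\item[(T1)] For every $\rho\in[N^{-1/4},1]$, there is a division of $F$ into at most $N^\eta\rho^{-4}$ intervals, each of which lies in one run or is \emph{narrow}. Narrow means that its vertices in $A$ can be covered by at most $N^\eta$ sets of diameter at most $\rho$.
\item[(T2)] For every division $\mathcal J$ of $F$ there is a partition $F=F_1\cup F_2\cup F^-\cup F^+$ as follows. The set $F_1$ is $N^\eta$-sparse. Each vertex of $B$ occurs in $F_2\cap J$ for at most $N^\eta$ intervals $J\in\mathcal J$. For each $J\in\mathcal J$ and each cut, at most $N^\eta$ vertices of $A$ straddle the cut in $F^-\cap J$, and the same holds in $F^+\cap J$.
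\end{itemize}
\end{defi}

Roughly speaking, (T1) says that the place of $\tau$ in the stack predicts the position of $a_\tau$, and (T2) says that within an interval known to both, one of the partners predicts that place. Vertices that occur in many parts of the stack give rise to tame sets.

\begin{prop}\label{prop:tame}
For every $\eta\in(0,1)$ there are $\Delta=\Delta(\eta)$ and $\kappa=\kappa(\eta)\in(0,\eta)$ such that the following holds if $N$ is large and $\beta\leq N^{\eta/4}$. Let $E\subseteq T$ be divided into $K\leq N^\kappa$ intervals, called \emph{boxes}. Then $E$ can be partitioned into
\begin{itemize}
\item a $K$-sparse set,
\item a \emph{remainder}, in which each vertex of $A$ occurs in fewer than $\Delta$ boxes, and
\item at most $N^\eta$ sets that are $\eta$-tame for $A$, each contained in one box.
\end{itemize}
\end{prop}

\begin{proof}
Put $\theta=\eta/40$, $m=\lceil12^{1/\theta}\rceil$, $\Delta=\lceil400m^3/\theta^2\rceil$, and $\kappa=\eta/(2\Delta+2)$. Let $L_0=\lceil\log_mN\rceil$ and $L=5L_0$. For large $N$ we have
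\begin{equation}\label{eq:small}
12^Lm^{3\theta L}\leq(mN)^{\eta/2}\leq N^\eta/2.
\end{equation}

Whenever a vertex of $A$ has only one partner in a box, remove its triples in that box. The removed set is $K$-sparse. Every later removal will also take all triples of a vertex in a box. So from now on, each vertex of $A$ has at least two partners in every box in which it occurs.

We proceed in rounds and write $E$ for the set of triples that are left. Move to the remainder all triples of the vertices of $A$ that occur in fewer than $\Delta$ boxes. If $E$ is not yet empty, then at least a $K^{-\Delta}$ fraction of its vertices in $A$ all occur in the same $\Delta$ boxes. Let $A'$ be the set of these vertices. Below we find one of the $\Delta$ boxes, and at least half of $A'$, whose triples in this box form a tame set $F$. Removing $F$ decreases the number of pairs (vertex of $A$, box in which it occurs) by a fraction of at least $1/(2K^{\Delta+1})$. Hence there are at most $2K^{\Delta+1}\ln(Kn)+1\leq N^\eta$ rounds.

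\medskip
\textit{Step~1: Choosing $F$.}
Give each $v\in A'$ a word of length $L$. It consists of the first $L_0$ base-$m$ digits of $x(v)+1\in(0,1)$, followed by the rank of $v$ in $A'$, written with $4L_0$ digits. The words are distinct, and their lexicographic order is the order of $A'$. A \emph{node} of level $\ell$ is a class of vertices with the same first $\ell$ digits, and its \emph{children} are the nodes of level $\ell+1$ inside it. For $0\leq\ell<L$, let $R_\ell(v)$ consist of the first and the last vertex of every child of the level-$\ell$ node of $v$.

Call $Y\subseteq A'$ \emph{convex} in a box if, for every $\tau\in E$ in that box, the points $(x(v),w_\tau(v))$ with $v\in Y$ lie on the graph of a convex function. Three vertices $u<v<u'$ fail to be convex in at most three of the $\Delta$ boxes. Indeed, their defect is positive at every triple containing $v$, and each of the $\Delta$ boxes has such a triple. So failure in four boxes would contradict Corollary~\ref{cor:alt}. Consequently, a set of at most $4m+1$ vertices fails to be convex in at most $100m^3$ of the $\Delta$ boxes.

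In a given box, a level $\ell$ is \emph{bad} for $v$ if $\{v\}\cup R_\ell(v)$ is not convex. An ordered pair $(\ell,\ell')$ of levels is \emph{bad} for $v$ if $\{v\}\cup R_\ell(v)\cup R_{\ell'}(v)$ is not convex. Call $v$ \emph{good} in the box if it has fewer than $\theta L$ bad levels and fewer than $\theta^2L^2$ bad pairs. By averaging, each of these two conditions fails in at most $100m^3/\theta^2\leq\Delta/4$ boxes. So there is a box in which at least half of $A'$ is good. Fix it, and let $F$ consist of the triples $\tau\in E$ in this box for which $a_\tau$ is a good vertex of $A'$. The words convex, bad, and good now refer to this box.

\medskip
\textit{Step~2: Property (T1).}
Let $\delta=m^{-j}$ be the largest power of $1/m$ with $\delta\leq c\rho^2$, where $c>0$ is a small constant. Then $j\leq L_0$.

Let $J$ be an interval of $F$ that is not narrow and is preceded by a triple of $F$. The last such triple $\sigma$ is the \emph{head} of $J$. Put
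\[s=\max_{\tau\in J}(t_\tau-t_\sigma),\qquad y=\max_{\tau\in J}(g(\tau)-g(\sigma)).\]
By Lemma~\ref{lem:convex} and the bound on the number of bits, both lie between $2^{-\Ol(\beta)}$ and $\Ol(1)$. By~\eqref{eq:two}, $D(\sigma,\tau)+D(\tau,\sigma)\leq sy$ for $\tau\in J$. We claim that
\begin{equation}\label{eq:head}
w_\sigma(a_\tau)\leq\Ol(sy),\qquad|\dot w_\sigma(a_\tau)|=\Ol(y),\qquad w_\sigma(v)\geq-\Ol(sy)
\end{equation}
for all $\tau\in J$ and $v\in A$. The first bound follows from~\eqref{eq:taylor}, and the second from $\dot w_\tau(a_\tau)=0$. The third is only at issue for $v=a_\sigma$. As $J$ is not narrow, it contains some $\tau$ with $a_\tau\neq a_\sigma$, and then $0<w_\tau(a_\sigma)=w_\sigma(a_\sigma)+\sum_iD_i(\tau,\sigma)\lambda_i(a_\sigma)$.

Consider now a sequence of such intervals, each of which ends before the head of the next. We show that it has $\Ol(\beta^2/\delta^2)$ members. The values of $s$ sum to $\Ol(1)$, and so do the values of $y$. After discarding $\Ol(1/\delta)$ members we may thus assume $s,y\leq\delta$.

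Take a member $J$. The vertices $a_\tau$, $\tau\in J$, with a given prefix of length $j$ have $x$-values within $\delta$ of some $x_0$. At these vertices the forms $w_\sigma$, $\dot w_\sigma$, and $\lambda_2-x_0(\lambda_1+\lambda_2)$ are $\Ol(\delta)$. By Lemma~\ref{lem:curv} and the choice of $c$, among any three of them two are within distance $\rho/2$. So two sets of diameter at most $\rho$ cover them. As $J$ is not narrow, more than $N^\eta/2$ prefixes occur.

In each node of level $\ell<j$, mark the children that contain a vertex $a_\tau$, $\tau\in J$, for which $\ell$ is not bad. By Lemma~\ref{lem:words} and~\eqref{eq:small}, some node has at least seven marked children. Take such vertices $v$ and $v'$ in the first and the seventh of them. Let $u_1,u_2,u_3$ be the first vertices of the second, fourth, and sixth. Their $x$-values differ by at least $\delta$. Both $\{v,u_1,u_2,u_3\}$ and $\{u_1,u_2,u_3,v'\}$ are convex, and hence so is their union. Thus $w_\sigma(u_i)\leq\max\{w_\sigma(v),w_\sigma(v')\}$, and~\eqref{eq:head} gives
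\begin{equation}\label{eq:flat}
|w_\sigma(u_i)|=\Ol(sy)\qquad\text{for }i=1,2,3.
\end{equation}

There are $\Ol(1/\delta)$ possibilities for $(u_1,u_2,u_3)$ and $\Ol(\beta^2)$ dyadic ranges for $(s,y)$. Suppose that $4k+1$ members, with heads $\sigma_0,\dots,\sigma_{4k}$ in this order, have the same $u_1,u_2,u_3$ and satisfy $s\in[s_0,2s_0]$ and $y\in[y_0,2y_0]$. It suffices to show $k=\Ol(1/\delta)$. Note that $s_0,y_0=\Ol(1/k)$. Write $\sigma=\sigma_0$, $\pi=\sigma_{2k}$, and $\tau=\sigma_{4k}$. Identity~\eqref{eq:three}, with the intermediate triples $\sigma_k$ and $\sigma_{3k}$, gives
\[D(\sigma,\pi),\ D(\tau,\pi)\geq k^2s_0y_0.\]
By~\eqref{eq:taylor},
\begin{align*}
w'&:=\frac{w_\pi-w_\sigma}{t_\pi-t_\sigma}=\dot w_\pi-\sum_i\frac{D_i(\sigma,\pi)}{t_\pi-t_\sigma}\lambda_i,\\
w''&:=\frac{w_\tau-w_\pi}{t_\tau-t_\pi}-w'=\sum_ih_i\lambda_i,\qquad h_i=\frac{D_i(\sigma,\pi)}{t_\pi-t_\sigma}+\frac{D_i(\tau,\pi)}{t_\tau-t_\pi}>0.
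\end{align*}
The coefficients of $w'$ are bounded by~\eqref{eq:two}. By~\eqref{eq:flat}, the inequality $t_\pi-t_\sigma\geq ks_0$, and the lower bounds on $D$, the forms $w_\pi$, $w'$, and $w''/(h_1+h_2+h_3)$ are all $\Ol(k^{-2})$ at $u_1,u_2,u_3$. By Lemma~\ref{lem:curv}, two of these points have distance $\Ol(1/k)$. So $\delta=\Ol(1/k)$, as required.

Finally, divide $F$ greedily. Take the triples of one run, then the longest narrow interval that follows (possibly empty), then the triples of one more run, and repeat. In every complete group, the last two pieces together form an interval that is not narrow and has its head in the first piece. So the number of pieces is $\Ol(\beta^2\rho^{-4})\leq N^\eta\rho^{-4}$.

\medskip
\textit{Step~3: Property (T2).}
Call $u$ a \emph{left guard} of $v$ at level $\ell$ if $u<v$ lie in different children of a node of level $\ell$, and $\ell$ is not bad for $u$. \emph{Right guards} are defined in the same way with $u>v$. We use the following fact.
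\begin{itemize}
\item[($*$)] Let $X$ be a set of good vertices, each having left guards in $X$ at no more than $2\theta L$ levels. Then $|X|\leq N^\eta$. The same holds for right guards.
\end{itemize}
To see this, mark in each node the first child that contains a vertex of $X$ for which the level is not bad. A vertex of $X$ lies in an unmarked child only at a bad level or at a level where it has a left guard in $X$. Now apply Lemma~\ref{lem:words} and~\eqref{eq:small}.

Let $\mathcal J$ be a division of $F$. Put $\tau$ into $F^-$ if, at $\theta L$ or more levels, $a_\tau$ has a left guard $a_\sigma$ such that $b_\sigma=b_\tau$ and $\sigma$ lies in an earlier interval of $\mathcal J$ than $\tau$. Among the other triples, define $F^+$ in the same way with later intervals. Let $F^0$ be the rest.

For each $b\in B$, take a maximal family of triples of $F^0$ that contain $b$, lie in distinct intervals, and have distinct vertices in $A$. By ($*$) it has at most $N^\eta$ members. Every triple of $F^0$ containing $b$ shares its vertex in $A$ or its interval with a member. Put it into $F_1$ in the first case and into $F_2$ otherwise. These two sets are as required.

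Now fix $J\in\mathcal J$ and a cut, and let $X$ be the set of vertices of $A$ that straddle the cut in $F^-\cap J$. For $a\in X$, choose $\tau\in F^-\cap J$ after the cut with $a_\tau=a$, and put $b=b_\tau$. Let $a_\sigma$ be a left guard of $a$ at level $\ell$, as in the definition of $F^-$. Let $a'\in X$ be a right guard of $a$ at level $\ell'$. We claim that $(\ell,\ell')$ is bad for $a$.

As $a'$ straddles the cut, it lies in a triple $\pi\in J$ before the cut with $b_\pi\neq b$. It also lies in a triple $\pi'$ of another box with $b_{\pi'}\neq b$. The four triples lie in different runs, in the order $\pi',\sigma,\pi,\tau$ or $\sigma,\pi,\tau,\pi'$. The defect $d$ of $a<a'<b$ is positive at $\pi$ and $\pi'$ and negative at $\tau$. By Corollary~\ref{cor:alt}, $d(\sigma)>0$. Since $w_\sigma(b)\leq0<w_\sigma(a')$, this implies
\begin{equation}\label{eq:peak}
w_\sigma(a)>w_\sigma(a')>0\geq w_\sigma(a_\sigma).
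\end{equation}
In the level-$\ell$ node of $a$, let $u$ be the last vertex of the child containing $a_\sigma$, and $u'$ the first vertex of the child containing $a$. In the level-$\ell'$ node of $a$, let $v$ be the last vertex of the child containing $a$, and $v'$ the first vertex of the child containing $a'$. Then
\[a_\sigma\leq u<u'\leq a\leq v<v'\leq a'.\]
By~\eqref{eq:peak} this chain is not convex, so some three consecutive distinct points of it are not convex. These three points lie in one of the sets
\[\{a_\sigma\}\cup R_\ell(a_\sigma),\qquad\{a\}\cup R_\ell(a)\cup R_{\ell'}(a),\qquad\{a'\}\cup R_{\ell'}(a').\]
The first and the last set are convex by the definition of a guard. This proves the claim.

There are at least $\theta L$ choices for $\ell$, and $a$ has fewer than $\theta^2L^2$ bad pairs. So $a$ has right guards in $X$ at fewer than $\theta L$ levels, and ($*$) gives $|X|\leq N^\eta$. For $F^+$ the argument is the same with the order of the stack reversed.
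\end{proof}

\section{Bounding the weak chromatic number}
\label{sec:weak}

We first combine the tame sets of all stacks into three lists for each point. The lists $\Lambda_1$ and $\Lambda_2$ predict a position with relative error $N^{-\alpha_i}$. What matters is that their length is only a small power of $N^{\alpha_i}$.

\begin{lem}\label{lem:lists}
For $0<\epsilon\leq1/10$ there are $\alpha_1,\alpha_2\in(0,\epsilon]$ and $\gamma>0$ such that the following holds for large $N$. If $P\subseteq\ZZ^3$ has spread at most $N$ and bit length at most $N^\gamma$, then every $v\in P$ has lists $\Lambda_0(v),\Lambda_1(v),\Lambda_2(v)\subseteq P\setminus\{v\}$ with
\[|\Lambda_0(v)|\leq N^{5\epsilon},\qquad|\Lambda_i(v)|\leq N^{4\epsilon\alpha_i}\quad(i=1,2),\]
such that every ball triple contains points $v,v'$ with $v'\in\Lambda_0(v)$, or with
\[|v'-z|\leq N^{-\alpha_i}|v-z|\quad\text{for some $i\in\{1,2\}$ and $z\in\Lambda_i(v)$.}\]
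\end{lem}

\begin{proof}
With $\kappa$ as in Proposition~\ref{prop:tame}, choose in this order
\[\alpha_2=\epsilon,\quad\eta_2=\epsilon\alpha_2,\quad\alpha_1=\kappa(\eta_2)/5,\quad\eta_1=\epsilon\alpha_1,\quad\gamma=\eta_1/4,\]
and put $\rho_i=N^{-\alpha_i}$. Fix a stack $T$ and use its local coordinates. Sparse sets of triples will be handled by $\Lambda_0$. We say that $v$ \emph{records} a set $Q$ of diameter at most $\rho_i$ if we add to $\Lambda_i(v)$ one partner $z\in Q$ of $v$, provided there is one. Since $|v-z|\geq1$, this handles every triple in which the partner of $v$ lies in $Q$.

\medskip
\textit{Step~1: Reduction to tame sets.}
We define \emph{windows} recursively, beginning with $T$. A window contained in one run is 1-sparse and is not processed further. Any other window is divided into at most $\lfloor N^{\kappa(\eta_1)}\rfloor$ boxes, with its runs distributed as evenly as possible. Apply Proposition~\ref{prop:tame} with $\eta_1$ for $A$, and then apply it for $B$ to the remainder. The parts of the second remainder in the individual boxes are the next windows.

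There are at most $n^3\leq N^{12}$ runs, so the recursion has depth $\Ol(1)$. At each step a vertex of $A\cup B$ passes into fewer than $\Delta(\eta_1)$ windows, so it occurs in $\Ol(1)$ windows altogether. Each window contributes an $\Ol(N^{\eta_1})$-sparse set and $\Ol(N^{\eta_1})$ tame sets. Let $F$ be one of these tame sets. By symmetry assume that it is $\eta_1$-tame for $A$.

\medskip
\textit{Step~2: Predicting $a_\tau$ from $b_\tau$.}
Property (T1) with $\rho_1$ gives a division $\mathcal J$ of $F$ into at most $N^{\eta_1+4\alpha_1}\leq N^{\kappa(\eta_2)}$ intervals. Let $F_1,F_2,F^-,F^+$ be given by (T2). The set $F_1$ and the intervals that lie in one run together form an $\Ol(N^{\eta_2})$-sparse set. Discard them, so that all remaining intervals are narrow.

Apply Proposition~\ref{prop:tame} with $\eta_2$ for $B$ to each of $F^-$ and $F^+$, using the intervals of $\mathcal J$ as boxes. Discard the two sparse sets it produces. In $F_2$ and the two remainders, each $b\in B$ occurs in $\Ol(N^{\eta_1})$ intervals. Let $b$ record the at most $N^{\eta_1}$ covering sets of diameter at most $\rho_1$ of each of these intervals. This handles $F_2$ and the remainders, and adds $\Ol(N^{2\eta_1})$ entries to $\Lambda_1(b)$.

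\medskip
\textit{Step~3: Predicting $b_\tau$ from $a_\tau$.}
What is left of $F$ consists of $\Ol(N^{\eta_2})$ sets $F'$ that are $\eta_2$-tame for $B$. Each is contained in $F^-\cap J$ or $F^+\cap J$ for one $J\in\mathcal J$. By (T1) with $\rho_2$, divide $F'$ into at most $N^{\eta_2+4\alpha_2}$ intervals, and fix one cut between any two consecutive ones. By (T2) for $F$, at most $N^{\eta_1+\eta_2+4\alpha_2}$ vertices of $A$ straddle one of these cuts in $F'$. Their triples, together with the intervals that lie in one run, form an $\Ol(N^{\eta_1+\eta_2+4\alpha_2})$-sparse set.

Let $a\in A$ be any other vertex of $F'$. If it has only one partner in $F'$, add that partner to $\Lambda_0(a)$. Otherwise let $I$ be the first interval by the end of which $a$ has had two different partners. Then $a$ has at most one partner before $I$. It also has at most one partner after $I$, since it straddles none of the cuts. Add these partners to $\Lambda_0(a)$. If $I$ lies in one run, it has already been handled. Otherwise it is narrow, and $a$ records its at most $N^{\eta_2}$ covering sets of diameter at most $\rho_2$.

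\medskip
All triples of $T$ have now been handled. A point only needs entries from the $\Ol(\log N)$ stacks in which it belongs to $A\cup B$, and from $\Ol(1)$ windows of each. Therefore
\begin{gather*}
|\Lambda_0(v)|=\Ol(N^{2\eta_1+2\eta_2+4\alpha_2}\log N),\\
|\Lambda_1(v)|=\Ol(N^{3\eta_1}\log N),\qquad|\Lambda_2(v)|=\Ol(N^{\eta_1+2\eta_2}\log N).
\end{gather*}
As $\eta_1\leq\eta_2\leq\epsilon/10$, the stated bounds hold for large $N$.
\end{proof}

A point may have very many neighbors near the entries of its list. We avoid them all at once by deleting the grid cubes in which they lie.

\begin{lem}\label{lem:color}
Let $0<\alpha\leq1/3$, let $N$ be large, and let $P\subseteq\RR^3$ have spread at most $N$. Suppose that every $v\in P$ has a list $\Lambda(v)\subseteq P\setminus\{v\}$ of at most $s$ points, where $s\geq1$. Join $v$ to $v'$ whenever $|v'-z|\leq N^{-\alpha}|v-z|$ for some $z\in\Lambda(v)$. The resulting graph has chromatic number $\Ol((54s)^{3/\alpha}\log N)$.
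\end{lem}

\begin{proof}
Put $\rho=N^{-\alpha}$ and scale $P$ so that all distances lie in $[1,N]$. For each integer $j$ with $-2\leq j\leq2/\alpha$, take a grid of half-open cubes with side $\rho^{-j/2}$. There are at most $3/\alpha$ grids. For $z\in\Lambda(v)$ and $d=|v-z|$, one of the grids has side between $\rho d$ and $\sqrt\rho\,d$. The ball of radius $\rho d$ around $z$ meets at most 27 cubes of this grid. Call them \emph{forbidden} for $v$. None of them contains $v$, because $\rho+\sqrt{3\rho}<1$.

Select each cube of each grid independently with probability $1/(54s)$. A point \emph{survives} if all cubes containing it are selected and none of its forbidden cubes is. These two events are independent, so each point survives with probability at least $\frac12(54s)^{-3/\alpha}$. If $v$ is joined to $v'$ through $\Lambda(v)$, then $v'$ lies in a cube forbidden for $v$. Hence the survivors form an independent set. As $n\leq N^4$, with positive probability $\Ol((54s)^{3/\alpha}\log N)$ independent repetitions cover $P$.
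\end{proof}

\begin{thm}\label{thm:main}
For every $\epsilon>0$ there is a constant $C$ such that every finite set $P\subseteq\ZZ^3$ with spread $\Phi$ and bit length $\beta$ satisfies
\[\chi\wea(H(P))\leq C\,\Phi^\epsilon\beta^C.\]
In particular, every subset of $\{1,\dots,N\}^3$ can be colored with $N^{o(1)}$ colors so that no ball containing at least three of its points is monochromatic.
\end{thm}

\begin{proof}
Let $\epsilon\leq1/10$. Apply Lemma~\ref{lem:lists} with $N=\max\{N_0,\Phi,\beta^{1/\gamma}\}$, where $N_0$ is a large constant. The lists $\Lambda_0$ define a graph with an orientation of out-degree at most $N^{5\epsilon}$, so this graph is $(2N^{5\epsilon}+1)$-colorable. For $i=1,2$, the graph that Lemma~\ref{lem:color} associates with $\Lambda_i$ and $\alpha_i$ has chromatic number $\Ol(N^{12\epsilon}\log N)$. Every ball triple contains an edge of one of the three graphs. So the product of the three colorings is a weak coloring of $H(P)$ with at most $N^{30\epsilon}$ colors. Now replace $\epsilon$ by $\epsilon/30$.
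\end{proof}

\begin{cor}\label{cor:del}
Let $P\subseteq\ZZ^3$ be a set of $n$ points in general position, with spread $n^{\Ol(1)}$ and bit length $n^{o(1)}$. Then the triangles of its Delaunay triangulation form a hypergraph with weak chromatic number $n^{o(1)}$, and so do the tetrahedra.
\end{cor}

\begin{proof}
A Delaunay triangle is cut out by a ball centered in the relative interior of its dual Voronoi edge, so it is a ball triple. A monochromatic tetrahedron would have a monochromatic triangle.
\end{proof}

The passage to conflict-free colorings is the standard one from~\cite{ELRS,HS}.

\begin{cor}\label{cor:cf}
Every set of $n$ points in $\ZZ^3$ with spread $n^{\Ol(1)}$ and bit length $n^{o(1)}$ has a 2-conflict-free coloring with $n^{o(1)}$ colors.
\end{cor}

\begin{proof}
The bound of Theorem~\ref{thm:main} also holds for all subsets. Repeatedly color the ball hypergraph of the remaining points weakly, give a largest color class the next unused color, and remove it. This ends after $n^{o(1)}$ steps. In a given ball, consider the last color that occurs. When that color was assigned, all remaining points of the ball belonged to one class of a weak coloring. So there are at most two of them.
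\end{proof}

\section{Conclusions and open questions}

For point sets on a grid of polynomial size, the disk version of the Four Color Theorem has a three-dimensional counterpart with three points and $n^{o(1)}$ colors. For their Delaunay triangulations, the gap left in~\cite{HPPT} thus closes at the lower end as far as the exponent is concerned. Piecewise linear embeddings lie at the upper end.

Known constructions show that Theorem~\ref{thm:main} has no analog in $\RR^4$. By projecting subsets of a grid of polynomial size, Balogh and Solymosi~\cite{BS} found $n$ points in the plane, no four on a line, such that any $n^{5/6+o(1)}$ of them include a collinear triple. Apply the Veronese map, as Dobbins and Lee~\cite{DL} do, in the form $v\mapsto uu^{\mathsf T}$ with $u=(1,v)/|(1,v)|$. The image lies on a 4-sphere, and each collinear triple is cut off by a hyperplane, given by the squared equation of its line. Project stereographically from the image of a further grid point that lies on none of these lines. All margins are inverse polynomial, so we can round to a grid of polynomial size. The result needs $n^{1/6-o(1)}$ colors for balls with three points.

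Our theorem falls short of arbitrary real coordinates. The bit length enters through the number of dyadic ranges in the proof of (T1), and the spread mainly through the number of grids in Lemma~\ref{lem:color}. We expect that neither restriction is needed, and that the points need not lie on a sphere after lifting.

\begin{conj}
Any $n$ points in $\RR^4$ can be colored with $n^{o(1)}$ colors so that no halfspace containing at least three of them is monochromatic. In particular, simplicial 4-polytopes with $n$ vertices have weak chromatic number $n^{o(1)}$.
\end{conj}

Our method gives no new bound for general linear embeddings into $\RR^3$, since it depends on the witnesses $w_\tau$. Even on a grid of polynomial size, we do not know whether a polylogarithmic number of colors suffices for balls.

\end{document}
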